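\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}{\noindent{\bf Proof.}~}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}
\newenvironment{numitem}{\refstepcounter{equation}\begin{itemize}%
\item[(\theequation)]}{\end{itemize}}

\def\Rset{{\mathbb R}}
\def\Lscr{{\cal L}}
\def\Rscr{{\cal R}}
\def\Sscr{{\cal S}}
\def\frakC{\mathfrak{C}}
\def\eps{\varepsilon}
\def\xmin{x^{\rm min}}
\def\xmax{x^{\rm max}}

\begin{document}
\parskip=3pt

\title{A short proof of the poset representation\\ for stable assignments of mixed type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider stable assignments in a bipartite graph with real capacities and quotas, where each vertex has a weak order on its edges and treats tied edges as evenly as possible. Karzanov proved that these assignments correspond to the closed functions on a weighted poset of rotations, and that the poset, as well as a stable assignment of minimum cost, can be found in strongly polynomial time. We give a short self-contained proof.

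It rests on one fact: for any two stable assignments $x,y$, comparable or not, no edge of the active graph of $x$ leaves the set of vertices where $y$ is ahead of $x$. This allows all stable assignments to be read off from a single sequence of rotations. The existence of stable assignments and their lattice structure are obtained along the way, and linear programming is not used.
\medskip

\noindent\emph{Keywords}: stable allocation, choice function, cutoff, rotation, distributive lattice
\end{abstract}


\section{Introduction}\label{sec:intr}

The stable marriages of Gale and Shapley~\cite{GS} can be exponentially many, yet they have a compact description. Irving and Leather~\cite{IL} identified them with the ideals of a small poset of \emph{rotations}, and this led to an efficient algorithm for a stable marriage of minimum cost~\cite{ILG}. Dean and Munshi~\cite{DM} carried these results over to the stable allocations of Ba\"{\i}ou and Balinski~\cite{BB}, where the edges of a bipartite graph $G=(V,E)$ have real capacities and the vertices have real quotas and strict preferences.

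Karzanov~\cite{K} studied the extension in which preferences have ties. A vertex fills its quota tie by tie, and cuts the values in the last tie used at a common height. This rule is called a choice function of \emph{mixed type}, and the stability problem is denoted by SMP. It is a special case of the model of Alkan and Gale~\cite{AG}. The same stability notion arises in fair random allocation: see Cookson and Shah~\cite{CS}, who find one solution of the one-to-one problem in polynomial time, and Imamura and Kawase~\cite{IK}, who explain the connection.

A rotation in SMP is an integer vector supported by a strongly connected graph, which need not be a cycle. The main result of~\cite{K} (Propositions~6.1 and~6.3 there) is that the rotations form a weighted poset with at most $2|E|$ elements whose \emph{closed functions} are mapped affinely and isomorphically onto the lattice of stable assignments. Moreover, the poset can be constructed, and a linear cost minimized, in strongly polynomial time. We reprove these results in full, as Theorems~\ref{tm:main} and~\ref{tm:alg}.

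The proof in~\cite{K} starts from the existence, polarity and lattice theorems of~\cite{AG}. It describes the stable assignments near a given one, shows that rotations commute, and then rearranges sequences of rotations to obtain a lattice homomorphism. Further arguments give the precedence relation and, by linear programming, an initial stable assignment. Later work on integer choice functions~\cite{K2} has a similar plan.

We proceed differently. The state of a vertex is recorded by one number, its \emph{cutoff}. Comparing the cutoffs of two arbitrary stable assignments gives the closure property stated in the abstract (Lemma~\ref{lm:closed}). We then fix one polygonal line of rotational shifts from the least stable assignment to the greatest one. At each vertex, a stable assignment $y$ agrees with some point of this line. By the closure property, all vertices of a rotation agree on how much of that rotation has been applied, and these amounts are the coordinates of $y$. In these coordinates, the condition that a given edge does not block is a single precedence constraint. Distributivity and independence of the chosen line are consequences. The only outside facts we use, beyond elementary ones, are the theorem on stationary distributions of finite Markov chains and, for the running time, Gaussian elimination and Picard's reduction~\cite{pic}.

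Several ingredients are borrowed. The active graph and the rotations are those of~\cite{K}, and the closure property for \emph{comparable} assignments occurs there within the proof of Theorem~4.4(b). Cutoffs are a standard tool; see Azevedo and Leshno~\cite{AL}. The counting in Lemma~\ref{lm:count} adapts the classical comparison of two stable marriages (see~\cite{GI}). For marriages, the construction of the poset from one maximal chain by two precedence rules is due to Gusfield~\cite{gus}; see also~\cite{GI} and the exposition of Cai and Thomas~\cite{CT}. Finally, we find an initial assignment by combining the auxiliary graph of~\cite[Remark~6]{K} with the usual device of a least preferred dummy partner. This removes the assumption made in that remark that all quotas are attained, and so answers the closing question of~\cite{K}.

Section~\ref{sec:def} fixes the terminology, and Section~\ref{sec:comp} compares two stable assignments. Rotations are introduced in Section~\ref{sec:rot} and used in Section~\ref{sec:init} to find the extreme stable assignments. Section~\ref{sec:poset} proves the representation theorem, and Section~\ref{sec:alg} deals with complexity.


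\section{Definitions and settings}\label{sec:def}

$\bullet$ ~Let $G=(V,E)$ be a bipartite graph without isolated vertices, with parts $F$ (\emph{firms}) and $W$ (\emph{workers}), positive real \emph{capacities} $b(e)$, $e\in E$, and positive real \emph{quotas} $q(v)$, $v\in V$. Parallel edges are allowed; $e=fw$ means that $e$ has ends $f\in F$ and $w\in W$. The set $E_v$ of edges at $v$ is partitioned into \emph{ties} $\pi^1_v,\pi^2_v,\ldots$, listed from best to worst. For $x\in\Rset^E$, we write $x_v$ for the restriction of $x$ to $E_v$. For a function $a$ on a finite set, $a(S)$ is the sum of its values on $S$, and $|a|$ is its $\ell_1$-norm. An \emph{assignment} is a vector $x$ with $0\le x\le b$ and $|x_v|\le q(v)$ for all $v$. Under $x$, a vertex $v$ is \emph{full} if $|x_v|=q(v)$, and an edge $e$ is \emph{saturated} if $x(e)=b(e)$.
\medskip

\noindent$\bullet$ ~Fix a number $B$ exceeding all capacities. The \emph{level} of an edge $e\in\pi^i_v$ at $v$ is
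$$
\ell_v(e,x):=iB+x(e).
$$
So levels compare edges first by their ties and then by their values. The \emph{cutoff} $p_v(x)$ is $\max\{\ell_v(e,x)\colon e\in E_v,\ x(e)>0\}$ if $v$ is full, and $\infty$ otherwise. The \emph{head} and the \emph{tail} at $v$ are
$$
H_v(x):=\{e\in E_v\colon \ell_v(e,x)=p_v(x)\},\qquad
T_v(x):=\{e\in E_v\colon \ell_v(e,x)<p_v(x)\}.
$$
At a full vertex, the head is a nonempty set of edges from one tie having one positive value. The tail consists of the other edges of this tie and all edges of better ties, and $x$ vanishes on worse ties.
\medskip

\noindent\textbf{Definition 1.} An edge is \emph{interesting} for $v$ under $x$ if it is unsaturated and lies in $T_v(x)$. The set of such edges is denoted by $I_v(x)$. An edge \emph{blocks} $x$ if it is interesting for both its ends, and $x$ is \emph{stable} if no edge blocks it. The set of stable assignments is denoted by $\Sscr$.
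\medskip

\noindent$\bullet$ ~Let $z\in\Rset^{E_v}$ and $0\le z\le b_v$. The \emph{truncation} of $z$ at level $p$ takes the value $\min\{z(e),\max\{0,p-iB\}\}$ on $e\in\pi^i_v$. It is monotone in $p$ and continuous in $(z,p)$. The \emph{choice function of mixed type} $C_v$ sends $z$ to its unique truncation of norm $\min\{|z|,q(v)\}$. This function is continuous: the levels $p$ can be taken in a bounded interval, so if $z^k\to z$, then every limit point of $C_v(z^k)$ is a truncation of $z$ with the required norm. For an assignment $x$ and $x_v\le z\le b_v$,
\begin{equation}\label{eq:choice}
C_v(z)=x_v\quad\Longleftrightarrow\quad z=x\ \mbox{ on } T_v(x).
\end{equation}
Indeed, if $v$ is not full, both sides say that $z=x_v$. Let $v$ be full. If $z=x$ on the tail, then the truncation of $z$ at $p_v(x)$ is $x_v$. Conversely, if $x_v$ is the truncation of $z$ at $p$, then $p\ge p_v(x)$, so no edge of the tail has been cut.

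By~\eqref{eq:choice}, an edge $e$ is interesting for $v$ exactly when $C_v$ accepts some increase of $x_v$ at $e$. Thus Definition~1 gives the stability notion of~\cite{AG,K}. The \emph{preference} $x_v\succeq_v y_v$ is defined by $C_v(x_v\vee y_v)=x_v$, where $\vee$ is the coordinatewise maximum. This relation is clearly antisymmetric, and~\eqref{eq:choice} gives
\begin{equation}\label{eq:pref}
x_v\succeq_v y_v\quad\Longleftrightarrow\quad y\le x\ \mbox{ on } T_v(x).
\end{equation}
For $x,y\in\Sscr$, we write $x\preceq y$ if $y_w\succeq_w x_w$ for all $w\in W$.


\section{Comparing two stable assignments}\label{sec:comp}

Let $x,y\in\Sscr$. The set of vertices where $y$ is \emph{ahead} of $x$ is
$$
U(x,y):=\{f\in F\colon p_f(x)<p_f(y)\}\cup\{w\in W\colon p_w(x)>p_w(y)\}.
$$
Directly from the definitions,
\begin{numitem}\label{eq:rise}
if $e\in E_v-I_v(x)$ and $y(e)>x(e)$, then $p_v(x)\le\ell_v(e,x)<\ell_v(e,y)\le p_v(y)$.
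\end{numitem}
Consider the passage from $x$ to $y$. Since $x$ is stable, an edge whose value rises has an end whose cutoff rises. Since $y$ is stable, an edge whose value falls has an end whose cutoff falls.

\begin{lemma}\label{lm:count}
{\rm(i)} All vertices of $U(x,y)$ are full under both $x$ and $y$, and $x(e)=y(e)$ for each edge $e$ with exactly one end in $U(x,y)$.

{\rm(ii)} For each $v\in V$, the relation $x_v\succeq_v y_v$ holds if and only if $p_v(x)\le p_v(y)$.
\end{lemma}
\begin{proof}
(i) Put $U:=U(x,y)$ and $d:=y-x$. Cancelling the edges inside $U$, we have
$$
\sum_{f\in U\cap F}d(E_f)-\sum_{w\in U\cap W}d(E_w)
=\sum_{e=fw:\,f\in U,\,w\notin U}d(e)\;-\sum_{e=fw:\,f\notin U,\,w\in U}d(e).
$$
A firm $f\in U$ has a finite cutoff under $x$, so it is full under $x$ and $d(E_f)\le0$. Likewise, a worker $w\in U$ is full under $y$ and $d(E_w)\ge 0$. In the first sum on the right, no end of $e$ has a falling cutoff, so $d(e)\ge0$. In the second one, no end has a rising cutoff, so $d(e)\le 0$. Hence all terms of all four sums are zero, which gives~(i).

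(ii) If $p_v(x)=p_v(y)$, then $v$ is in neither $U(x,y)$ nor $U(y,x)$. An edge $e\in E_v$ with $d(e)\ne0$ would have its other end in one of these sets, contrary to~(i). So $x_v=y_v$.

Let $p_v(x)<p_v(y)$, and let $e$ be an edge with ends $v,u$ and $d(e)>0$. By~(i), that one of $U(x,y)$, $U(y,x)$ which contains $v$ also contains $u$. So the cutoff of $u$ falls, and $e\in I_u(x)$ by~\eqref{eq:rise}. As $x$ is stable, $e\notin T_v(x)$. Thus $x_v\succeq_v y_v$ by~\eqref{eq:pref}.

Finally, if $p_v(x)>p_v(y)$, then $y_v\succeq_v x_v$ and $y_v\ne x_v$, which excludes $x_v\succeq_v y_v$.
\end{proof}

\noindent\textbf{Definition 2.} For $f\in F$, consider the edges $e=fw$ that are interesting for their workers under $x$. Let $D_f(x)$ consist of the best of them for $f$ (it is empty if there are none). The \emph{active graph} $\Gamma(x)$ is the directed graph on $V$ in which the edges leaving a firm $f$ are those of $D_f(x)$, and the edges leaving a worker $w$ are those of $H_w(x)$.
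\medskip

No edge gets both directions, because $I_w(x)\cap H_w(x)=\emptyset$. By stability, $D_f(x)$ does not meet $T_f(x)$, so it lies in the head at $f$ or in a worse tie. In either case,
\begin{numitem}\label{eq:sf}
the edges of $D_f(x)$ have a common level $s_f\ge p_f(x)$ at $f$.
\end{numitem}

\begin{lemma}\label{lm:closed}
In $\Gamma(x)$, each vertex of $U=U(x,y)$ has a leaving edge, and no edge goes from $U$ to $V-U$.
\end{lemma}
\begin{proof}
We use Lemma~\ref{lm:count}(i) throughout. A worker $w\in U$ is full, so $H_w(x)\ne\emptyset$. Each $e=fw\in H_w(x)$ satisfies $y(e)<x(e)$, since otherwise $p_w(y)\ge\ell_w(e,y)\ge p_w(x)$. Hence $f\in U$.

For a firm $f\in U$, take an edge $g=fw'\in H_f(y)$. In the same way, $x(g)<y(g)$ and $w'\in U$. So the cutoff of $w'$ falls, and $g\in I_{w'}(x)$ by~\eqref{eq:rise}. Therefore $D_f(x)\ne\emptyset$ and $s_f\le\ell_f(g,x)<p_f(y)$. Suppose that $e=fw\in D_f(x)$ and $w\notin U$. Then $y(e)=x(e)$ and $p_w(y)\ge p_w(x)$, so $e$ is still interesting for $w$ under $y$. Also $\ell_f(e,y)=s_f<p_f(y)$. Thus $e$ blocks $y$, a contradiction.
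\end{proof}

In particular, a nonempty set $U(y,x)$ meets both $F$ and $W$. Together with Lemma~\ref{lm:count}(ii), this shows that $\preceq$ is a partial order and gives the polarity known from~\cite{AG}:
\begin{equation}\label{eq:polar}
x\preceq y\quad\Longleftrightarrow\quad U(y,x)=\emptyset\quad\Longleftrightarrow\quad
x_f\succeq_f y_f\ \mbox{ for all } f\in F.
\end{equation}


\section{Rotations}\label{sec:rot}

For $x\in\Sscr$, let $\Lscr(x)$ be the set of strong components $L=(V_L,E_L)$ of $\Gamma(x)$ that contain an edge and are left by no edge. Lemma~\ref{lm:closed} implies that for every $y\in\Sscr$,
\begin{numitem}\label{eq:some}
if $U(x,y)\ne\emptyset$, then $V_L\subseteq U(x,y)$ for some $L\in\Lscr(x)$;
\end{numitem}
\begin{numitem}\label{eq:all}
for each $L\in\Lscr(x)$, the set $U(x,y)$ contains either all of $V_L$ or none of it.
\end{numitem}

Fix $L\in\Lscr(x)$, let $h_v$ be the number of edges leaving $v$, and consider the system
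\begin{equation}\label{eq:bal}
h_v\phi_v=\sum\nolimits_{(u,v)\in E_L}\phi_u,\qquad v\in V_L.
\end{equation}
It says that the vector $(h_v\phi_v)$ is stationary for the random walk on $L$ that chooses a leaving edge uniformly. The stationary vectors of an irreducible finite Markov chain are the multiples of one positive vector (see~\cite[Sec.~1.5]{LP}). So~\eqref{eq:bal} has a unique solution $\phi$ in positive integers with greatest common divisor~1.
\medskip

\noindent\textbf{Definition 3.} The \emph{rotation} $\rho=\rho_L\in\Rset^E$ equals $\phi_f$ on $D_f(x)$ for the firms $f\in V_L$, equals $-\phi_w$ on $H_w(x)$ for the workers $w\in V_L$, and is zero elsewhere. We call $\rho$ \emph{applicable} to $x$. Put $x^\alpha:=x+\alpha\rho$. The \emph{maximal weight} $\tau$ of $\rho$ at $x$ is the least $\alpha\ge 0$ for which one of the following holds under $x^\alpha$:
\begin{itemize}
\item[(a)] an edge with $\rho(e)>0$ is saturated;
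\item[(b)] for some worker $w\in V_L$, the edges of $H_w(x)$ have value zero;
\item[(c)] for some worker $w\in V_L$, an edge of $T_w(x)$ has the same level at $w$ as the edges of $H_w(x)$.
\end{itemize}
The passage from $x$ to $x^\alpha$, $0<\alpha\le\tau$, is a \emph{shift} along $\rho$. It is \emph{full} if $\alpha=\tau$.
\medskip

None of (a)--(c) holds for $\alpha=0$, so $0<\tau<\infty$. The support of $\rho$ is $E_L$, and $\rho(E_v)=0$ for all $v$ by~\eqref{eq:bal}. Hence each $x^\alpha$, $0\le\alpha\le\tau$, is an assignment with the same full vertices as $x$, and nothing changes at the vertices outside $V_L$.

\begin{lemma}\label{lm:shift}
The assignments $x^\alpha$, $0\le\alpha\le\tau$, are stable. Moreover:

{\rm(i)} for a worker $w\in V_L$, the cutoff $p_w(x^\alpha)$ strictly decreases on $[0,\tau]$; the sets $T_w(x^\alpha)$ and $I_w(x^\alpha)$ are constant on $[0,\tau)$ and can only lose edges at $\alpha=\tau$;

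{\rm(ii)} for a firm $f\in V_L$, the cutoff $p_f(x^\alpha)$ strictly increases on $[0,\tau]$; the set $I_f(x^\alpha)$ is constant on $(0,\tau]$ and contains $I_f(x)$;

{\rm(iii)} $\Gamma(x^\alpha)=\Gamma(x)$ for $0\le\alpha<\tau$.
\end{lemma}
\begin{proof}
At a worker $w\in V_L$, the edges of $H_w(x)$ move down to the level $p_w(x)-\alpha\phi_w$, some edges of $I_w(x)$ move up, and the others stay. Until one of (a)--(c) occurs, this level is the cutoff and $H_w,T_w,I_w$ do not change. These sets determine the active graph, whence~(iii). For $\alpha=\tau$, the cutoff is at most $p_w(x)-\tau\phi_w$, while all edges outside $T_w(x)$ have at least this level. So no edge enters the tail. Since the values on the tail have not decreased, no edge enters $I_w$ either. This gives~(i).

At a firm $f\in V_L$, only the edges of $D_f(x)$ move up. By~\eqref{eq:sf}, for $\alpha>0$ we have $p_f(x^\alpha)=s_f+\alpha\phi_f>p_f(x)$ and $H_f(x^\alpha)=D_f(x)$. So the tail is constant on $(0,\tau]$ and contains $T_f(x)$. The values on it are nonincreasing affine functions of $\alpha$, and~(ii) follows.

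Now let $\alpha>0$ and $e=fw\in I_w(x^\alpha)$. Then $e\in I_w(x)$. If $f\notin V_L$, then $e\notin I_f(x)=I_f(x^\alpha)$. If $f\in V_L$, then by Definition~2 the edge $e$ lies in $D_f(x)=H_f(x^\alpha)$ or in a worse tie. In neither case does $e$ block $x^\alpha$.
\end{proof}

\begin{lemma}\label{lm:2E}
After a full shift along $\rho$, this rotation is applicable neither to the resulting assignment nor to any assignment obtained from it by further shifts. Every sequence of full shifts has length at most $2|E|$.
\end{lemma}
\begin{proof}
By Lemma~\ref{lm:shift}(i), the sets $I_w$ and $T_w$ never grow under shifts. In case~(a), an edge $e=fw$ with $\rho(e)>0$ leaves $I_w$, so it can never again belong to $D_f$. In case~(b), the new head at $w$ consists of edges of the old tail. In case~(c), an edge of the old tail has reached a level not below the new cutoff. So in these two cases $T_w$ loses an edge. Since the head determines the tail, the head at $w$ can never again be $\{e\in E_w\colon\rho(e)<0\}$. This proves the first assertion. The second follows because each edge $e=fw$ leaves each of $I_w$ and $T_w$ at most once.
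\end{proof}

\noindent\textbf{Remark 1.} These are the rotations and weights of~\cite{K}. The active graph there is obtained from $\Gamma(x)$ by deleting all vertices from which a vertex with no leaving edge can be reached. This does not affect $\Lscr(x)$. Also, $\tau$ is the largest $\alpha$ for which $x^\alpha$ is stable. Indeed, beyond (a) or~(b) the vector $x^\alpha$ is not an assignment. If it is an assignment beyond~(c), take $g=fw\in H_w(x)$. This edge is unsaturated, has a smaller value than some edge of its tie at $w$, and has a level below $s_f$ at $f$. So $g$ blocks $x^\alpha$.


\section{Finding the extreme stable assignments}\label{sec:init}

Starting from any $x\in\Sscr$, make full shifts as long as possible. By Lemma~\ref{lm:2E}, we arrive at some $x'$ with $\Lscr(x')=\emptyset$. By~\eqref{eq:some} and~\eqref{eq:polar}, $x'$ is the greatest element of $(\Sscr,\preceq)$, denoted by $\xmax$. Exchanging the roles of $F$ and $W$ reverses the order, by~\eqref{eq:polar}, so the same procedure finds the least element $\xmin$. It remains to find one stable assignment. We do this by shifts in a larger graph, where a stable assignment is evident.

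\begin{lemma}\label{lm:init}
A stable assignment exists and can be found by $O(|E|)$ full shifts in an instance with $O(|E|)$ edges.
\end{lemma}
\begin{proof}
Add a firm $f_0$ with quota $q(W)$ and a worker $w_0$ with quota $q(F)$. Add \emph{starting} edges $a_f=fw_0$ for $f\in F$ and $a_w=f_0w$ for $w\in W$, and \emph{reserve} edges $r_f=fw_0$ for $f\in F\cup\{f_0\}$. All new edges have capacity $q(V)$. At each firm, the starting edges form a new best tie and the reserve edge forms a new worst tie. At each worker, the starting edges form a new worst tie. At $w_0$, the reserve edges form the best tie.

Assign $q(v)$ to $a_v$ for all $v\in V$, and zero to the other edges. Then all vertices are full. This assignment is stable, because each $f\in F$ has an empty tail, $r_{f_0}$ is not in the tail at $f_0$, and $a_w$ is in the head at $w$. Make full shifts until an assignment $y$ with $\Lscr(y)=\emptyset$ is reached. All vertices are still full.

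Suppose that $y(a_f)>0$ for some $f\in F$. Then all reserve edges lie in the tail at $w_0$, and they are unsaturated since $q(w_0)<q(V)$. So every firm has a leaving edge in $\Gamma(y)$. So does every worker, being full. This contradicts $\Lscr(y)=\emptyset$.

Hence, at each $v\in V$, a new edge with a positive value is worse than all old edges. Let $x$ be the restriction of $y$ to $E$. If $v$ has such a new edge, then $T_v(y)$ contains all old edges at $v$. If not, then $v$ is full under $x$ and has the same head as under $y$. In both cases $T_v(x)\subseteq T_v(y)$. So an edge blocking $x$ would block $y$, and $x$ is stable.
\end{proof}


\section{The poset of rotations}\label{sec:poset}

\noindent\textbf{Definition 4.} A \emph{route} is a sequence of full shifts leading from $\xmin$ to $\xmax$. For a finite poset $(\Rscr,\lessdot)$ with positive weights $\tau$, a function $\lambda$ on $\Rscr$ with $0\le\lambda\le\tau$ is \emph{closed} if $\lambda(\rho)=\tau(\rho)$ whenever $\rho\lessdot\rho'$ and $\lambda(\rho')>0$.
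\medskip

The closed functions form a distributive lattice under the coordinatewise minimum and maximum.

\begin{theorem}[Karzanov~\cite{K}]\label{tm:main}
All routes use the same set $\Rscr$ of at most $2|E|$ rotations, each $\rho\in\Rscr$ once and with the same weight $\tau(\rho)$. Write $\rho\lessdot\rho'$ if $\rho$ comes before $\rho'$ in every route. Then
$$
\gamma(\lambda):=\xmin+\sum\nolimits_{\rho\in\Rscr}\lambda(\rho)\,\rho
$$
is an isomorphism from the lattice of closed functions for $(\Rscr,\tau,\lessdot)$ onto $(\Sscr,\preceq)$.
\end{theorem}

To prove this, fix one route; it exists by Section~\ref{sec:init}. Let its $i$-th step use the component $L_i$ with vertex set $V_i$, the rotation $\rho_i$ and the weight $\tau_i$, for $i=1,\ldots,N$. By Lemma~\ref{lm:2E}, the $\rho_i$ are distinct and $N\le2|E|$. For now, $\lambda$ denotes a vector with $0\le\lambda_i\le\tau_i$, and $\gamma(\lambda):=\xmin+\sum_i\lambda_i\rho_i$.

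We run through the route in continuous time $t\in[0,N]$, putting
$$
\lambda^t_i:=\tau_i\min\{1,\max\{0,t-i+1\}\}\qquad\mbox{and}\qquad P^t:=\gamma(\lambda^t).
$$
So step $i$ takes the time interval $[i-1,i]$. Let $R_v:=\{i\colon v\in V_i\}$. By Lemma~\ref{lm:shift},
\begin{numitem}\label{eq:mono}
all $P^t$ are stable; the cutoff of a firm (worker) $v$ strictly increases (decreases) during the steps in $R_v$ and is constant during the other steps; the sets $I_f$ only grow and the sets $I_w$ only shrink.
\end{numitem}

Draw an \emph{arc} $(i,j)$ in each of the following two cases:
\begin{itemize}
\item[(P1)] $i<j$ and $V_i\cap V_j\ne\emptyset$;
\item[(P2)] some edge $e=fw$ leaves $I_w$ in step $i$ and enters $I_f$ in step $j$.
\end{itemize}
In (P2) we also have $i<j$, since otherwise $e$ would block $P^{j-1/2}$, by Lemma~\ref{lm:shift}(i),(ii). So the transitive closure of the arcs is a strict partial order $\lhd$ on $\{1,\ldots,N\}$. Let $\frakC$ be its set of closed functions, for the weights $\tau_i$. Say that $\lambda$ \emph{violates} the arc $(i,j)$ if $\lambda_i<\tau_i$ and $\lambda_j>0$. As the weights are positive, $\lambda\in\frakC$ if and only if $\lambda$ violates no arc.

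Call $\lambda$ \emph{coherent} if it violates no arc of type~(P1). This means that within each $R_v$, all coordinates before the last positive one are maximal. Equivalently, for each $v$ there is a time $t(v)$ such that $\lambda=\lambda^{t(v)}$ on $R_v$. In this case $\gamma(\lambda)_v=P^{t(v)}_v$ for all $v$; in particular, $\gamma(\lambda)$ is an assignment.

\begin{lemma}\label{lm:onto}
Every $y\in\Sscr$ equals $\gamma(\lambda)$ for some coherent $\lambda$.
\end{lemma}
\begin{proof}
For $v\in V$, consider the sets $\{t\colon P^t_v\succeq_v y_v\}$ and $\{t\colon y_v\succeq_v P^t_v\}$. They cover $[0,N]$ by Lemma~\ref{lm:count}(ii), and they are closed since $C_v$ is continuous. One of them contains $0$ and the other contains $N$, by~\eqref{eq:polar} and $\xmin\preceq y\preceq\xmax$. So they have a common point $t(v)$, and $y_v=P^{t(v)}_v$.

Fix $i$ and let $i-1\le t<i$. By~\eqref{eq:mono}, a vertex $v\in V_i$ belongs to $U(P^t,y)$ if and only if $t<t(v)$. But $L_i\in\Lscr(P^t)$ by Lemma~\ref{lm:shift}(iii). So by~\eqref{eq:all}, the inequality $t<t(v)$ holds either for all $v\in V_i$ or for none. As this is true for each $t\in[i-1,i)$, the number $\lambda_i:=\lambda^{t(v)}_i$ does not depend on $v\in V_i$. The resulting vector $\lambda$ is coherent, and $\gamma(\lambda)_v=P^{t(v)}_v=y_v$ for all $v$.
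\end{proof}

\begin{lemma}\label{lm:iso}
The map $\gamma$ is an order isomorphism from $(\frakC,\le)$ onto $(\Sscr,\preceq)$.
\end{lemma}
\begin{proof}
Let $\lambda$ be coherent and $e=fw\in E$. If $e\notin I_w(\xmin)$ or $e\notin I_f(\xmax)$, then by~\eqref{eq:mono} one end of $e$ finds it interesting at no time. Such an edge neither blocks $\gamma(\lambda)$ nor gives an arc. Otherwise, by stability, $e\notin I_f(\xmin)$ and $e\notin I_w(\xmax)$, so $e$ gives exactly one arc $(i,j)$ of type~(P2). Here $i\in R_w$ and $j\in R_f$, and Lemma~\ref{lm:shift}(i),(ii) shows that
$$
e\in I_w(\gamma(\lambda))\ \Longleftrightarrow\ \lambda_i<\tau_i,\qquad\quad
e\in I_f(\gamma(\lambda))\ \Longleftrightarrow\ \lambda_j>0 .
$$
So $e$ blocks $\gamma(\lambda)$ exactly when $\lambda$ violates this arc. Thus, for a coherent $\lambda$, the assignment $\gamma(\lambda)$ is stable if and only if $\lambda\in\frakC$. With Lemma~\ref{lm:onto}, this gives $\gamma(\frakC)=\Sscr$.

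For $\lambda,\mu\in\frakC$ and $w\in W$, coherence and~\eqref{eq:mono} show that $p_w(\gamma(\lambda))\ge p_w(\gamma(\mu))$ if and only if $\lambda\le\mu$ on $R_w$. The sets $R_w$ cover all indices. So by Lemma~\ref{lm:count}(ii), $\gamma(\lambda)\preceq\gamma(\mu)$ if and only if $\lambda\le\mu$. In particular, $\gamma$ is injective on $\frakC$.
\end{proof}

The representation is now established for the fixed route. The next lemma shows that the choice of the route does not matter.

\begin{lemma}\label{lm:appl}
Let $\lambda\in\frakC$ and $y=\gamma(\lambda)$, and let $M$ be the set of $\lhd$-minimal elements of $\{i\colon\lambda_i<\tau_i\}$. The rotations applicable to $y$ are exactly the $\rho_i$ with $i\in M$, and their maximal weights at $y$ are $\tau_i-\lambda_i$.
\end{lemma}
\begin{proof}
By~(P1), the sets $V_i$, $i\in M$, are pairwise disjoint. Since $\frakC$ is compact, the inverse map $\gamma^{-1}\colon\Sscr\to\frakC$ is continuous. So if a stable $y'\succeq y$ is close enough to $y$, then $\mu:=\gamma^{-1}(y')\ge\lambda$ satisfies $\mu_i<\tau_i$ whenever $\lambda_i<\tau_i$. As $\mu$ is closed, it can exceed $\lambda$ only on $M$, that is,
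\begin{equation}\label{eq:local}
y'-y=\sum\nolimits_{i\in M}(\mu_i-\lambda_i)\rho_i .
\end{equation}
Apply this to $y'=y+\eps\rho$, where $\rho$ is applicable to $y$ and $\eps>0$ is small. The support of $\rho$ is connected, so only one term in~\eqref{eq:local} is nonzero. Since the entries of a rotation have greatest common divisor~1, we get $\rho=\rho_i$ for some $i\in M$.

Conversely, let $i\in M$. Raising $\lambda_i$ to any value up to $\tau_i$ gives a closed function $\mu$. The set $U(y,\gamma(\mu))$ is contained in $V_i$, and it is nonempty by~\eqref{eq:polar} and Lemma~\ref{lm:iso}. By~\eqref{eq:some}, some rotation applicable to $y$ has all its vertices in $V_i$. It is $\rho_j$ for some $j\in M$, and disjointness gives $j=i$.

By Lemmas~\ref{lm:shift}(iii) and~\ref{lm:2E}, the maximal weight of $\rho_i$ at $y$ is the first $\alpha$ for which $\rho_i$ is not applicable to $y+\alpha\rho_i$. Since $\rho_1,\ldots,\rho_N$ are distinct, the description just obtained shows that this is $\tau_i-\lambda_i$.
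\end{proof}

\noindent\textbf{Proof of Theorem~\ref{tm:main}.} By Lemma~\ref{lm:appl} and induction, each step of a route adds $\tau_i\rho_i$, where $i$ can be any $\lhd$-minimal index not yet used. So the routes are exactly the linear extensions of $\lhd$, and all of them use $\rho_1,\ldots,\rho_N$ with the weights $\tau_1,\ldots,\tau_N$. A partial order is the intersection of its linear extensions. Hence $\rho_i\lessdot\rho_j$ if and only if $i\lhd j$, and Lemma~\ref{lm:iso} finishes the proof. \hfill$\Box$
\medskip

\noindent\textbf{Remark 2.} Two intermediate results of~\cite{K} (Proposition~6.2 and Theorem~4.4) are now easy consequences. First, by Lemma~\ref{lm:appl}, in any sequence of shifts from $\gamma(\lambda)$ to $\gamma(\mu)$, full or not, the total weight of $\rho_i$ is $\mu_i-\lambda_i$. So $\gamma^{-1}$ is the bijection $\omega$ of~\cite{K}. Second, let $y=\gamma(\lambda)\ne\xmax$ and let $\eps>0$ be small. By~\eqref{eq:local}, and since small increases of $\lambda$ on $M$ keep it closed, the stable $y'\succeq y$ with $|y'-y|=\eps$ form the simplex with vertices $y+\eps\rho_i/|\rho_i|$, $i\in M$. Given $\gamma(\mu)\succ y$, a $\lhd$-minimal index $i$ with $\mu_i>\lambda_i$ lies in $M$, and for small $\eps$ the corresponding vertex lies between $y$ and $\gamma(\mu)$.


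\section{Complexity and stable assignments of minimum cost}\label{sec:alg}

Finding $\xmin$ and one route takes $O(|E|)$ full shifts, by Section~\ref{sec:init}. For each shift we build the active graph, find a component $L\in\Lscr(x)$, and solve~\eqref{eq:bal}. This system does not involve $b$ or $q$, and its coefficients are integers of absolute value $O(|E|)$. So Gaussian elimination and the Euclidean algorithm find $\phi$ in time polynomial in $|E|$, and $\phi$ has polynomially many bits (see~\cite[Secs.~3.3, 5.1]{schr}).

The weight $\tau$ is the least of $O(|E|)$ ratios, coming from cases (a)--(c) of Definition~3:
$$
\frac{b(e)-x(e)}{\rho(e)}\quad(\rho(e)>0),\qquad
\frac{x(g)}{\phi_w},\qquad \frac{x(g)-x(e')}{\phi_w+\rho(e')}.
$$
Here $w\in V_L$ is a worker, $g$ is one edge of $H_w(x)$, and $e'\in T_w(x)$ is in the same tie as $g$. For rational data, a shift therefore multiplies a common denominator of $b$ and $x$ by an integer with polynomially many bits. There are $O(|E|)$ shifts and the values are bounded by the capacities, so all numbers keep polynomial size.

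The arcs (P1) and (P2) are read off from the route, and their transitive closure is $\lessdot$.

Finally, let costs $c\in\Rset^E$ be given. By Theorem~\ref{tm:main}, minimizing $cx$ over $\Sscr$ amounts to minimizing $\sum_i\lambda_i\,c\rho_i$ over $\frakC$. If $\lambda\in\frakC$ and $0<\lambda_i<\tau_i$, then $\lambda$ is maximal on all predecessors of $i$ and zero on all its successors. So $\lambda$ stays closed when $\lambda_i$ is replaced by $0$ or by $\tau_i$, and one of these replacements does not increase the cost. Thus, as in~\cite{ILG,K}, it suffices to find an ideal of the poset with the least sum of the weights $\tau_i\,c\rho_i$. By Picard~\cite{pic}, an ideal of minimum weight in a poset with $N$ elements and arbitrary real weights is found by one minimum cut computation in a network with $N+2$ vertices, which takes strongly polynomial time. We have proved the following.

\begin{theorem}[Karzanov~\cite{K}]\label{tm:alg}
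The assignment $\xmin$, the weighted poset $(\Rscr,\tau,\lessdot)$, and a stable assignment of minimum cost can be found in strongly polynomial time. \hfill$\Box$
\end{theorem}


\end{document}
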